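\documentclass{amsart}
\usepackage{amssymb}

\title[$p$-adic multiple zeta values: convergence and denominators]
{$p$-adic multiple zeta values --- exact domains of convergence and denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{note}[thm]{Note}
\newtheorem{eg}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\PKZ}{\Phi_{\mathrm{KZ}}}
\newcommand{\PDe}{\Phi_{\mathrm{De}}}
\newcommand{\De}{\mathrm{De}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\begin{abstract}
Furusho's tannakian formulae describe the Frobenius structure of the KZ equation by formal series in two non-commuting variables. For every prime $p$ we find exactly where these series converge: the $p$-adic Drinfel'd associator, the $p$-adic Deligne associator, and the generating series of overconvergent $p$-adic multiple polylogarithms as a function of all three of its variables. We also bound the valuations of $p$-adic multiple zeta values by a Legendre-type formula in the weight and the depth, and show that the bound is attained in every depth.
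\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $p$ be any prime and let $v$ be the valuation of $\mathbf C_p$ with $v(p)=1$. Put
$$
\rho=\frac1{p-1},\qquad q_j=(p-1)p^j,\qquad \delta_j=\frac{\rho}{q_j}\qquad(j\geqslant0).
$$
In \cite{F1} Furusho constructed the fundamental solution $G_0(A,B)(z)$ of the $p$-adic KZ equation and the $p$-adic Drinfel'd associator $\PKZ(A,B)$. They are the generating series of the $p$-adic multiple polylogarithms and of the $p$-adic multiple zeta values (MZV's) $\zeta_p(k_1,\dots,k_d)$, where $k_d>1$. One calls $d$ the depth and $w=k_1+\cdots+k_d$ the weight. In \cite{F2} he related these series to the Frobenius action on the rigid fundamental torsor of $\mathbf P^1\setminus\{0,1,\infty\}$. That action is described by the $p$-adic Deligne associator $\PDe$, which generates Deligne's values $\zeta_p^{\De}(k_1,\dots,k_d)$, and by the series $G_0^\dag$ of overconvergent $p$-adic multiple polylogarithms. With $\widetilde B=\PDe^{-1}B\PDe$, Theorems 2.8 and 2.14 of \cite{F2} read
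\begin{align}
\PKZ(A,B)&=\PDe(A,B)\cdot\PKZ(A/p,\widetilde B/p),\label{assoc}\\
G_0^\dag(A,B)(z)&=G_0(A,B)(z)\cdot G_0(A/p,\widetilde B/p)(z^p)^{-1}.\label{dagger}
\end{align}
These are identities of formal series, so they concern nilpotent residues $A$ and $B$. Our aim is to find the largest region in which they are identities of convergent series.

For a word $W$ let $a(W)$ and $b(W)$ be the numbers of letters $A$ and $B$ in it. We say that $f=\sum_W f[W]\,W$ {\sf converges at} $(\alpha,\beta)\in\mathbf R^2$ if
$$
v(f[W])+a(W)\alpha+b(W)\beta\longrightarrow\infty
$$
as the length of $W$ grows. Such a series can be evaluated at any two elements of a Banach algebra of norms at most $p^{-\alpha}$ and $p^{-\beta}$. For $\tau\geqslant0$ let $V_\tau\subset\mathbf P^1(\mathbf C_p)$ be the region $v(z-1)\leqslant\tau$, including $\infty$. The coefficient of $B$ in $G_0^\dag$ is singular at the primitive $p$-th roots of unity, so only $\tau<\rho$ is of interest. Our main results are the following two theorems.

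\smallskip
{\bf Theorem \ref{mainG}.}
{\it Let $0\leqslant\tau<\rho$. The series $G_0^\dag$ converges at $(\alpha,\beta)$, uniformly on $V_\tau$, if and only if
\begin{equation}\label{domG}
q_j\min(\alpha,\rho-\tau)+\beta>j+1+\rho\qquad\text{for all }j\geqslant0.
\end{equation}}

{\bf Theorem \ref{mainPhi}.}
{\it Each of $\PDe(A,B)$ and $\PKZ(A/p,B/p)$ converges at $(\alpha,\beta)$ if and only if
\begin{equation}\label{domPhi}
q_j\min(\alpha,\beta)+\max(\alpha,\beta)>j+1+\rho\qquad\text{for all }j\geqslant0.
\end{equation}}

The region \eqref{domPhi} is bounded by an infinite polygon. Its vertices are $(\rho,\rho)$, the points $(\delta_j,j+1)$ and their mirror images. Behind it lies a finer statement about individual values. Put
\begin{equation}\label{E}
E(a,d)=\sum_{i\geqslant1}\min\Bigl(d,\Bigl\lfloor\frac a{(p-1)p^i}\Bigr\rfloor\Bigr),
\qquad
\Lambda(a,d)=\min_{m\in\mathbf Z,\ m\geqslant a}\bigl(m-E(m,d)\bigr).
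\end{equation}

{\bf Theorem \ref{denom}.}
{\it Every $p$-adic MZV of weight $w$ and depth $d$ has valuation at least $\Lambda(w-d,d)$. If $w-d=q_jm$ with integers $j,m$ such that $q_j\geqslant2$ and $d\leqslant m\leqslant pd$, then the $p$-adic MZV's of depth $d$ and weight at least $w$ generate exactly the ideal $p^{\Lambda(w-d,d)}\mathbf Z_p$.}
\smallskip

The condition $q_j\geqslant2$ excludes only $(p,j)=(2,0)$. Without any congruence condition on the weight we still find the least valuation up to a logarithmic error. For $a\geqslant b\geqslant1$ put
\begin{equation}\label{h}
h(a,b)=h(b,a)=\min\Bigl\{\rho(a+b),\ \min_{j\geqslant0}\bigl(\delta_ja+(j+1)b\bigr)\Bigr\}.
\end{equation}

{\bf Theorem \ref{asymp}.}
{\it For all large $w$ and all $3\leqslant d\leqslant w-3$, the least valuation of a $p$-adic MZV of weight $w$ and depth $d$ is $w-h(w-d,d)+O(\log w)$. The constants depend only on $p$.}
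\smallskip

Two earlier results are closest to these. Chatzistamatiou \cite{Ch} proved that $p$-adic MZV's of weight $w$ have valuation at least $\min_{M\geqslant w}v(p^M/M!)$; integrality was also obtained by Akagi, Hirose and Yasuda \cite{AHY}. This bound does not involve the depth. It gives the quadrant $\alpha,\beta>\rho$ inside \eqref{domPhi}, which accounts for the single vertex $(\rho,\rho)$. Our bound exceeds it by a positive multiple of $w$ whenever $d/w$ tends to a limit less than $1/p$. Jarossay \cite{J} proved that $p^wG_0^\dag[W]$ tends to $0$ on $V_0$ when the depth is fixed and the weight $w$ grows. His proof is effective, and it covers the cyclotomic case and the iterates of Frobenius. We do not treat the iterates, but our estimates are also proved in the cyclotomic case (Theorem \ref{bounds}), uniformly in the depth and on every $V_\tau$. For explicit formulae for the values themselves we refer to \cite{U,FJ}.

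The method is to factorize the parallel transport between two lifts of Frobenius. The comparison of lifts by Taylor series belongs to Deligne's construction \cite[\S11]{De}. It underlies \cite{Ch}, and it is used for computation in \cite[\S6.10]{DC}; see also \cite{KT} for convergence bounds in finite rank. The recursion for the factorization is Atkinson's \cite{At}. What we add is a count of denominators which remembers the depth and the order of the pole together, and a family of words for which one term of the Taylor series dominates all others.

In \S\ref{prelim} we fix notation and prove a lemma on factorizations. In \S\ref{results} we construct the Frobenius structure, estimate it, exhibit the extremal words and deduce the main theorems. Arbitrary weights and depths are treated in \S\ref{compl}, which ends with what remains undetermined.

\section{Preliminaries}\label{prelim}

This section collects the facts that we quote and the formal part of the argument.

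\begin{nota}
Let $N\geqslant1$ be prime to $p$, let $K=\mathbf Q_p(\mu_N)$ and let $\mathcal O$ be its ring of integers. We use the letters $A$ and $B_\xi$ $(\xi\in\mu_N)$. The case of the introduction is $N=1$, $B=B_1$. A word has {\sf bidegree} $(a,b)$ if it has $a$ letters $A$ and $b$ other letters. Its weight is $w=a+b$. We put $t_\xi=z/\xi-1$ and
$$
\omega=A\frac{dz}z+\sum_\xi B_\xi\frac{dz}{z-\xi}.
$$
We write $s(m)$ for the sum of the digits of $m$ in base $p$, so that $v(m!)=\rho(m-s(m))$.
\end{nota}

\subsection{Coleman setting}

Fix a branch of the logarithm. We use Coleman functions \cite{Col,Bes} on domains obtained from $\mathbf P^1$ by removing points, or closed discs of radius less than $1$, centred at $0$, $\infty$ and $\mu_N$. They form an algebra containing the analytic functions, they are stable under restriction and under pull-back by $z\mapsto z^p$, and a Coleman function with zero differential is constant. At each end a Coleman function is, in a unique way, a polynomial with analytic coefficients in the logarithm of the local parameter.

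The equation $dG=\omega G$ has a unique Coleman solution $G_0$ which equals $H_0(z)z^A$ for $0<|z|<1$, with $H_0$ analytic and $H_0(0)=1$ (\cite[Theorem 3.3]{F1}, and \cite{Y} for general $N$). On the residue disc of $\xi$ we have
\begin{equation}\label{local}
G_0=H_\xi(t_\xi)\,t_\xi^{B_\xi}\,\Phi_\xi,
\end{equation}
where $H_\xi$ is analytic for $|t_\xi|<1$, $H_\xi(0)=1$, and $\Phi_\xi$ is a constant series. For $N=1$ we have $\Phi_1=\PKZ$.

\begin{note}\label{facts}
For $N=1$ we shall use the following known facts.
\begin{enumerate}
\item The series $\PKZ$ is group-like and has no term of weight one. For $k_d>1$ its coefficient at $A^{k_d-1}B\cdots A^{k_1-1}B$ is $(-1)^d\zeta_p(k_1,\dots,k_d)$. The same holds for $\PDe$ and $\zeta_p^{\De}$ \cite[\S2.1]{F2}.
\item $\PKZ(A,B)\PKZ(B,A)=1$ \cite[Proposition 3.1]{F2}.
\item For $k\geqslant2$ we have $(1-p^{-k})\zeta_p(k)=L(k):=L_p(k,\varpi^{1-k})$, where $\varpi$ is the Teichm\"uller character \cite{Col}. In particular $\zeta_p(2)=0$. If $p$ is odd and $p-1$ divides $k-1$, the pole of the Kubota--Leopoldt function gives $v(L(k))=-1-v(k-1)$ \cite[Chapters 5 and 7]{Wa}.
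\item $\zeta_p(k)\zeta_p(l)=\zeta_p(k,l)+\zeta_p(l,k)+\zeta_p(k+l)$ for $k,l\geqslant2$ \cite{BF}.
\end{enumerate}
\end{note}

\subsection{Rigid setting}

For $0\leqslant\tau<\rho$ let $V_\tau$ be the region where $v(t_\xi)\leqslant\tau$ for all $\xi$, and put $v_\tau(f)=\inf_{z\in V_\tau}v(f(z))$. Let $V$ be the union of the $V_\tau$. Let $\mathcal A$ be the ring of tuples $f=(f_\xi)_\xi$, where $f_\xi=\sum_{n\in\mathbf Z}f_{\xi,n}t_\xi^n$ is a Laurent series over $K$ converging on the annulus $0<v(t_\xi)<\rho$. Put
\begin{equation}\label{pi}
\pi(f)=\sum_\xi\sum_{n<0}f_{\xi,n}\bigl(t_\xi^n-(-1)^n\bigr).
\end{equation}
This function is analytic on $V$ and vanishes at $z=0$. We regard it as an element of $\mathcal A$ by restriction. Each component of $f-\pi(f)$ extends to the disc $|t_\xi|<1$, and $\pi^2=\pi$.

Let $T$ be a series in our letters with coefficients in $\mathcal A$ and constant term $1$. The equations
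\begin{equation}\label{PQ}
P=1-\pi\bigl(P(T-1)\bigr),\qquad Q=PT=1+(\mathrm{id}-\pi)\bigl(P(T-1)\bigr)
\end{equation}
define $P$ and $Q$ by induction on the weight. The coefficients of $P$ are analytic on $V$, and $P=1$ at $z=0$. The coefficients of the component $Q_\xi$ are analytic for $|t_\xi|<1$.

\begin{defn}
A {\sf gauge} is a real function $\nu(a,b,n)$ of a bidegree $(a,b)\neq(0,0)$ and an integer $n$ which is subadditive in $(a,b,n)$ and non-increasing in $n$. A series $f$ over $\mathcal A$ without constant term is {\sf $\nu$-bounded} if $v(f[W]_{\xi,n})\geqslant\nu(a,b,n)$ for all $\xi$, all $n$ and all words $W$, where $(a,b)$ is the bidegree of $W$.
\end{defn}

\begin{lem}\label{factor}
If $T-1$ is $\nu$-bounded, so are $P-1$ and $Q-1$.
\end{lem}

\begin{proof}
By subadditivity a product of $\nu$-bounded series is $\nu$-bounded. For $\eta\neq\xi$ the function $t_\xi$ is a unit of $\mathcal O[[t_\eta]]$. Hence $\pi(f)_{\eta,n}$ equals $f_{\eta,n}$ if $n<0$, and is a convergent $\mathcal O$-linear combination of the $f_{\xi,n'}$ with $n'<0$ if $n\geqslant0$. As $\nu$ is non-increasing in $n$, the map $\pi$ preserves $\nu$-boundedness. Now use \eqref{PQ} and induction on the weight.
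\end{proof}

\section{The size of the Frobenius structure}\label{results}

This section has four parts. The first two hold for every $N$: they recover the Frobenius structure from a factorization and bound its coefficients. In the last two we take $N=1$, show that the bounds are attained and determine the domains of convergence.

\subsection{Two lifts of Frobenius --- the construction}

Fix $\xi$ and write $t=t_\xi$, $\eta=\xi^p$. The maps $z\mapsto z^p$ and $\sigma_\xi(z)=\eta(1+t^p)$ send the residue disc of $\xi$ to that of $\eta$. The values of $t_\eta$ at the two images are $t^p(1+x)$ and $t^p$, where
\begin{equation}\label{x}
x=\sum_{i=1}^{p-1}\binom pi t^{-i}\in p\,t^{1-p}\bigl(1+t\mathbf Z[t]\bigr).
\end{equation}
On the annulus $0<v(t)<\rho$ we have $v(x)=1-(p-1)v(t)>0$. So
\begin{equation}\label{T}
T_\xi=G_0(z^p)\,G_0(\sigma_\xi(z))^{-1}
=H_\eta\bigl(t^p(1+x)\bigr)(1+x)^{B_\eta}H_\eta(t^p)^{-1}
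\end{equation}
has analytic coefficients there. From now on $P$ and $Q$ are the series \eqref{PQ} attached to $T=(T_\xi)$. Let $\Psi_\xi$ be the value of $Q_\xi$ at $t_\xi=0$. Let $F$ be the continuous automorphism of the algebra of series, linear over the coefficients, given by
$$
F(A)=pA,\qquad F(B_\xi)=p\,\Psi_\xi B_{\xi^p}\Psi_\xi^{-1}.
$$

\begin{prop}\label{frob}
We have $F(G_0)(z)=P(z)G_0(z^p)$ on $V\setminus\{0,\infty\}$, and $F(\Phi_\xi)=\Psi_\xi\Phi_{\xi^p}$.
\end{prop}

\begin{proof}
Let $\omega'$ be the pull-back of $\omega$ by $z\mapsto z^p$. On $V$ the form $\Omega=dP\,P^{-1}+P\omega'P^{-1}$ has at most simple poles at $0$ and $\infty$ and no others. Its residue at $0$ is $pA$. From $dT_\xi=\omega'T_\xi-T_\xi\,\sigma_\xi^*\omega$ we get
$$
\Omega=dQ_\xi\,Q_\xi^{-1}+Q_\xi(\sigma_\xi^*\omega)Q_\xi^{-1}
$$
on the annulus at $\xi$. The right side extends to the residue disc, with a simple pole of residue $F(B_\xi)$ at $\xi$ and no other pole. Thus the coefficients of $\Omega$ are meromorphic forms on $\mathbf P^1$ with simple poles, and comparing residues gives $\Omega=F(\omega)$.

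Now $F(G_0)(z)$ and $P(z)G_0(z^p)$ are Coleman solutions of $dG=\Omega G$. They differ by a constant right factor. Both have the form $(1+O(z))z^{pA}$ at $0$, so they are equal. On the annulus at $\xi$ this equality reads
$$
F(H_\xi)(t)\,t^{F(B_\xi)}F(\Phi_\xi)=Q_\xi(t)H_\eta(t^p)\,t^{pB_\eta}\Phi_\eta.
$$
Take the terms free of $\log t$ and put $t=0$.
\end{proof}

Put $\Phi^{\De}_\xi=F^{-1}(\Psi_\xi)$ and $G_0^\dag=F^{-1}(P)$. Then
$$
F^{-1}(A)=A/p,\qquad F^{-1}(B_{\xi^p})=(\Phi_\xi^{\De})^{-1}(B_\xi/p)\,\Phi^{\De}_\xi.
$$
For $N=1$, applying $F^{-1}$ to Proposition \ref{frob} shows that $\Phi_1^{\De}$ and $G_0^\dag$ satisfy \eqref{assoc} and \eqref{dagger}. Equation \eqref{assoc} determines $\PDe$ by induction on the weight. So for $N=1$ these are the series $\PDe$ and $G_0^\dag$ of \cite{F2}.

\begin{nota}
Let $I(a,b)\subset K$ be the $\mathcal O$-module spanned by all products of coefficients $\Psi_\xi[U]$, with $U$ non-empty, whose bidegrees add up to $(a,b)$. Thus $I(0,0)=\mathcal O$, and $I(a,b)=0$ if $a$ or $b$ is negative. Let $J(a,b)$ be the span of those products which have at least two factors. Let $\lambda(a,b)\in\mathbf Z\cup\{\infty\}$ be the least valuation of an element of $I(a,b)$. By definition $\lambda$ is subadditive.
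\end{nota}

\begin{lem}\label{transfer}
Let $W$ be a word of bidegree $(a,b)$ and weight $w\geqslant1$. Let $W'$ be obtained from it by $B_\xi\mapsto B_{\xi^p}$.
\begin{enumerate}
\item The numbers $p^w\Phi_\xi^{\De}[W]$ and $\Phi_\xi[W]$ lie in $I(a,b)$, and
$$
p^w\Phi_\xi^{\De}[W]\equiv\Psi_\xi[W']\equiv p^w\Phi_\xi[W]-\Phi_{\xi^p}[W']\pmod{J(a,b)}.
$$
\item $p^wG_0^\dag[W]\in\sum_U I\bigl(a-a(U),b-b(U)\bigr)P[U]$, where $U$ runs over non-empty words.
\item If $N=1$ and $a,b\geqslant1$, then $I(a,b)$ is generated by the values $\zeta_p(\mathbf k)$ of weight $w$ and depth $b$, and also by the corresponding values $p^w\zeta_p^{\De}(\mathbf k)$. Moreover $\lambda(a,b)=\lambda(b,a)$.
\end{enumerate}
\end{lem}

\begin{proof}
The definition of $F$ gives, for every series $f$,
$$
F(f)[W']-p^wf[W]\in\sum_U I\bigl(a-a(U),b-b(U)\bigr)\,p^{a(U)+b(U)}f[U],
$$
where $U$ runs over the non-empty words of weight less than $w$. Apply this to $F(\Phi^{\De}_\xi)=\Psi_\xi$, to $F(G_0^\dag)=P$ and to $F(\Phi_\xi)=\Psi_\xi\Phi_{\xi^p}$, and use induction on $w$. In the last case the congruence implies $\Phi_\xi[W]\in I(a,b)$, because $(\xi,W)\mapsto(\xi^p,W')$ is a permutation and $p^w$ minus a permutation matrix is invertible over $\mathcal O$. This proves (1) and (2).

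Let $N=1$, and let $\Phi$ be $\PKZ$ or $\PDe(pA,pB)$. By (1) and induction, $I(a,b)$ is spanned by the products of coefficients of $\Phi$ of total bidegree $(a,b)$. By the shuffle relation single coefficients suffice. If $U$ begins with $A$ and $r\geqslant1$, the relation $\Phi[B^r]\Phi[U]=0$ expresses $\Phi[B^rU]$ as an integral combination of coefficients at words with fewer initial letters $B$. So words beginning with $A$ suffice. Final letters $A$ are removed in the same way, and the words still begin with $A$. This gives the generators in (3). Finally Note \ref{facts}(2) and the antipode show that reversing a word and exchanging $A$ with $B$ changes its coefficient in $\PKZ$ at most by a sign.
\end{proof}

\subsection{Counting denominators --- the estimates}

Let $W$ have bidegree $(a,b)$ and weight $w\geqslant1$. Number its letters from right to left. Consider sequences of integers
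$$
\mathbf n:\quad 0=n_0<n_1<\cdots<n_w=M.
$$
We call $n_l-n_{l-1}$ an {\sf $A$-step} if the $l$-th letter is $A$, and a {\sf $B$-step} otherwise. Let $a'$ be the sum of the $A$-steps, so that $a'\geqslant a$, and put
$$
n^*=pa'-(p-1)M.
$$

\begin{lem}\label{taylor}
We have $T_\xi[W]=\sum_{\mathbf n}T_{\mathbf n}$, uniformly on closed subannuli, where
$$
T_{\mathbf n}\in\frac{p^M}{n_1\cdots n_w}\,t^{n^*}\mathcal O[[t]].
$$
If $N=1$, the coefficient of $t^{n^*}$ in $T_{\mathbf n}$ is $\pm p^M/(n_1\cdots n_w)$.
\end{lem}

\begin{proof}
Fix $t$ and put $u=\eta(1+t^p(1+X))$ for $|X|<1$. For $c\in\{0\}\cup\mu_N$ we have
$$
\frac{du}{u-c}=\frac{y_c\,dX}{1+y_cX},\qquad y_c=\frac{t^p}{1-c/\eta+t^p}.
$$
Here $y_\eta=1$, and $y_c\in t^p\mathcal O[[t]]$ for $c\neq\eta$. By \eqref{T}, $T_\xi$ is the value at $X=x$ of the solution of the pulled-back KZ equation which is $1$ at $X=0$. Let $c_l$ be $0$ if the $l$-th letter is $A$, and the index of that letter otherwise. Integrating term by term gives the expansion with
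$$
T_{\mathbf n}=(-1)^{M-w}\frac{x^M}{n_1\cdots n_w}\prod_{l=1}^w y_{c_l}^{\,n_l-n_{l-1}}.
$$
It converges as stated since $|x|<1$, $|y_c|\leqslant1$ and $|n_1\cdots n_w|^{-1}\leqslant M^w$. The other assertions follow from \eqref{x}.
\end{proof}

For $i\geqslant1$ let $r_i$ be the number of $l\geqslant1$ with $p^i\mid n_l$. Then $v(n_1\cdots n_w)=\sum_ir_i$. The $B$-steps cut the sequence $n_0,\dots,n_w$ into $b+1$ {\sf runs}. A run from $n$ to $n+\ell$ contains at most $1+\ell/p^i$ multiples of $p^i$, and equality requires both ends to be such multiples. The lengths $\ell$ add up to $a'$, and $n_0=0$ is not counted in $r_i$. Hence
\begin{equation}\label{count}
r_i\leqslant\min\bigl(\fl{M/p^i},\ b+\fl{a'/p^i}\bigr).
\end{equation}

We now introduce the gauges. For $0<\delta\leqslant\rho$ put
$$
\theta(\delta)=\max_{j\geqslant0}\,(j+1+\rho-q_j\delta).
$$
The terms with indices $j$ and $j+1$ agree at $\delta=\delta_j$. So $\theta$ is continuous, it is affine on $[\delta_0,\rho]$ and on each $[\delta_{j+1},\delta_j]$, and $\theta(\rho)=\rho$, $\theta(\delta_j)=j+1$. Put
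\begin{align*}
\nu_\delta(a,b,n)&=(1-\delta)a+(1-\theta(\delta))b-(\rho-\delta)n+\rho,\\
\nu_*(a,b,n)&=\min_{a',M}\Bigl\{M-\sum_{i\geqslant1}\min\bigl(\fl{M/p^i},\,b+\fl{a'/p^i}\bigr)\Bigr\}.
\end{align*}
The last minimum is over all integers $a'\geqslant a$ and $M\geqslant0$ with $pa'-(p-1)M\leqslant n$. The expression in braces is a non-negative integer and is subadditive in $(a',b,M)$. Therefore $\nu_*$ is a gauge, and so is each $\nu_\delta$.

\begin{prop}\label{Tbound}
The series $T-1$ is $\nu_*$-bounded, and it is $\nu_\delta$-bounded for all $0<\delta\leqslant\rho$.
\end{prop}

\begin{proof}
The coefficient of $t^n$ in $T_{\mathbf n}$ vanishes unless $n\geqslant n^*$, and has valuation at least $M-\sum r_i$. The claim for $\nu_*$ thus follows from \eqref{count}.

For $\nu_\delta$ it suffices, by linear interpolation, to treat $\delta=\rho$ and $\delta=\delta_j$. For $\delta=\rho$ we use
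$$
M-\sum r_i\geqslant M-v(M!)\geqslant(1-\rho)w+\rho.
$$
For $\delta=\delta_j$ put
$$
\Delta=\sum_{i=1}^j\Bigl(b+\frac{a'}{p^i}-r_i\Bigr)+\sum_{i>j}\Bigl(\frac M{p^i}-r_i\Bigr).
$$
Since $\sum_{i>j}p^{-i}=(p-1)\delta_j$ and $\sum_{i\geqslant1}p^{-i}=\rho$, we have the identity
\begin{equation}\label{excess}
M-\sum r_i=\nu_{\delta_j}(a,b,n)+(\rho-\delta_j)(n-n^*)+(1-\delta_j)(a'-a)+(\Delta-\rho).
\end{equation}
As $\delta_j\leqslant\rho\leqslant1$, it remains to show $\Delta\geqslant\rho$. Every summand of $\Delta$ is non-negative by \eqref{count}. If $M'=\fl{M/p^j}\geqslant1$, the second sum is at least $\rho M'-v(M'!)\geqslant\rho$. If $M<p^j$ and $b\geqslant1$, then $r_j=0$ and the $j$-th summand is at least $1$. If $b=0$, then $a'=M$ and $\Delta\geqslant\rho M-v(M!)\geqslant\rho$.
\end{proof}

\begin{thm}\label{bounds}
Let $N$ be prime to $p$, let $\xi\in\mu_N$, and let $W$ be a word of bidegree $(a,b)$ and weight $w\geqslant1$.
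\begin{enumerate}
\item For $0<\delta\leqslant\rho$, each of
$$
v(\Phi^{\De}_\xi[W]),\qquad v(p^{-w}\Phi_\xi[W]),\qquad v_{\rho-\delta}(G_0^\dag[W])
$$
is at least $\rho-\delta a-\theta(\delta)b$.
\item Each of $v(p^w\Phi^{\De}_\xi[W])$, $v(\Phi_\xi[W])$ and $v_0(p^wG_0^\dag[W])$ is at least $\Lambda(a,b)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\nu,\tau)$ be $(\nu_\delta,\rho-\delta)$ or $(\nu_*,0)$. Proposition \ref{Tbound}, Lemma \ref{factor} and subadditivity give
\begin{equation}\label{lambdanu}
\lambda(a,b)\geqslant\nu(a,b,0).
\end{equation}
Since $P[W]=\pi(P[W])$, formula \eqref{pi} gives
$$
v_\tau(P[W])\geqslant\inf_{n<0}\bigl(\nu(a,b,n)+\tau n\bigr)\geqslant\nu(a,b,0).
$$
By Lemma \ref{transfer}, $\nu(a,b,0)$ is therefore a lower bound for $v(p^w\Phi^{\De}_\xi[W])$, $v(\Phi_\xi[W])$ and $v_\tau(p^wG_0^\dag[W])$. This proves (1).

For (2) we must show $\nu_*(a,b,0)\geqslant\Lambda(a,b)$. Let $a'\geqslant a$ and $pa'\leqslant(p-1)M$. Put $m=\fl{(p-1)M/p}$. Then $m\geqslant a$ and $\fl{m/q_i}=\fl{M/p^{i+1}}$. Choose $j\geqslant0$ such that $\fl{m/q_i}\geqslant b$ for $1\leqslant i\leqslant j$ and $\fl{m/q_i}\leqslant b$ for $i>j$. Then $E(m,b)=jb+\sum_{i\geqslant j+2}\fl{M/p^i}$, and
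$$
\sum_{i\geqslant1}\min\bigl(\fl{M/p^i},b+\fl{a'/p^i}\bigr)
\leqslant E(m,b)+\sum_{i=1}^j\frac{a'}{p^i}+\frac M{p^{j+1}}
\leqslant E(m,b)+\frac Mp.
$$
As $M-M/p\geqslant m$, the expression defining $\nu_*$ is at least $m-E(m,b)$.
\end{proof}

\begin{rem}
Let $\xi\neq1$, and put $B_\eta=0$ for all $\eta\neq1$ in \eqref{local}. Then $\Phi_\xi$ becomes the value $G_0(A,B_1)(\xi)$ of the series for $N=1$. So Furusho's $p$-adic multiple polylogarithms of weight $w$ satisfy $v(Li_{k_1,\dots,k_d}(\xi))\geqslant\Lambda(w-d,d)$ at every root of unity $\xi\neq1$ of order prime to $p$.
\end{rem}

\subsection{Extremal words --- sharpness}

In the rest of the paper $N=1$, and we drop the index $\xi$.

Let $j$ satisfy $q_j\geqslant2$, so that $\delta_j<\rho\leqslant1$. Let $m\geqslant1$ be a power of $p$ and let $b\leqslant m\leqslant pb$. Write $m=g_1+\cdots+g_b$, where
$$
(g_1,\dots,g_b)=(1,\dots,1,g,p,\dots,p),\qquad 1\leqslant g\leqslant p.
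$$
The string of $1$'s and the string of $p$'s may be empty. Put
\begin{equation}\label{word}
W=A^{(m-b)p^{j+1}}\,BA^{(p-g_b)p^j}\cdots BA^{(p-g_2)p^j}\,BA^{(p-g_1)p^j}.
\end{equation}
Its bidegree is $(a,b)$ with $a=q_jm$. For $b=m$ it is $(BA^{q_j})^m$.

\begin{prop}\label{extremal}
For the word \eqref{word} we have
$$
v(\Psi[W])=\nu_{\delta_j}(a,b,0)=a-jb-v(m!).
$$
\end{prop}

\begin{proof}
The second equality holds because $\delta_ja=\rho m$ and $v(m!)=\rho(m-1)$. Denote this number by $e$. Let $f=\sum f_nt^n$ be the coefficient of $W$ in $P(T-1)$. By \eqref{pi} and \eqref{PQ},
$$
\Psi[W]=f_0+\sum_{n<0}(-1)^nf_n.
$$
For $n<0$ we have $v(f_n)\geqslant\nu_{\delta_j}(a,b,n)\geqslant e+\rho-\delta_j$. Since $\nu_{\delta_j}-\rho$ is additive, $(P-1)(T-1)$ contributes to $f_0$ a term of valuation at least $e+\rho$. It is therefore enough to prove that the coefficient of $t^0$ in $T[W]$ has valuation $e$. We show that exactly one $T_{\mathbf n}$ contributes with valuation $e$. All other contributions then have larger valuation.

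By Lemma \ref{taylor} and \eqref{excess}, the contribution of $\mathbf n$ has valuation $e$ if and only if $n^*=0$, $a'=a$ and $\Delta=\rho$. The first two conditions say that all $A$-steps equal $1$ and that $M=p^{j+1}m$. Then $M$ is a power of $p$, so $\sum_{i>j}(M/p^i-\fl{M/p^i})=\rho$. Hence $\Delta=\rho$ means that $r_i=b+a/p^i$ for $1\leqslant i\leqslant j$ and $r_i=\fl{M/p^i}$ for $i>j$. As the runs consist of consecutive integers, this is equivalent to the two conditions
\begin{enumerate}
\item[(i)] every run begins and ends at a multiple of $p^j$;
\item[(ii)] every multiple of $p^{j+1}$ between $0$ and $M$ occurs in $\mathbf n$.
\end{enumerate}

Assume these conditions. By (i) the $B$-steps are $\gamma_1p^j,\dots,\gamma_bp^j$ with integers $\gamma_l\geqslant1$, and $\sum\gamma_l=(M-a)/p^j=m$. By (ii) we have $\gamma_l\leqslant p$ for all $l$. Suppose that $\gamma_i=g_i$ for all $i<l$. Then the $l$-th $B$-step starts at $(lp-g_l)p^j$. By (ii) it cannot jump over $lp^{j+1}$, so $\gamma_l\leqslant g_l$. Inductively $\gamma_l=1$ along the initial string of $1$'s, and the next $\gamma_l$ is at most $g$. The remaining ones are at most $p$. Thus $\gamma_l\leqslant g_l$ for all $l$, and equality holds because the sums agree.

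Conversely, if $\gamma_l=g_l$ for all $l$, the $l$-th $B$-step goes from $(lp-g_l)p^j$ to $lp^{j+1}$ and the last run ends at $p^{j+1}m$. So this sequence satisfies all the conditions.
\end{proof}

\begin{thm}\label{denom}
Let $w>d\geqslant1$ and $a=w-d$.
\begin{enumerate}
\item Every $\zeta_p(\mathbf k)$ of weight $w$ and depth $d$ has valuation at least $\Lambda(a,d)$.
\item Suppose that $a=q_jm$ with integers $j,m$ such that $q_j\geqslant2$ and $d\leqslant m\leqslant pd$. Then some $\zeta_p(\mathbf k)$ of weight $w$ and depth $d$ has valuation at most
$$
a-E(a,d)=a-jd-v(m!).
$$
The values of depth $d$ and weight at least $w$ generate $p^{\Lambda(a,d)}\mathbf Z_p$.
\item If in addition $s(m)\leqslant(p-1)q_j$, the least valuation in weight $w$ and depth $d$ is exactly $a-jd-v(m!)$.
\end{enumerate}
All of this remains true if each $\zeta_p(k_1,\dots,k_d)$ is replaced by $p^{k_1+\cdots+k_d}\zeta_p^{\De}(k_1,\dots,k_d)$.
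\end{thm}

\begin{proof}
By Lemma \ref{transfer}(3) the assertions concern $\lambda$ only. Part (1) is contained in Theorem \ref{bounds}.

In (2) the formula for $E(a,d)$ follows from $m/p\leqslant d\leqslant m$. Call a pair $(m,d)$ good if $\lambda(q_jm,d)\leqslant q_jm-jd-v(m!)$. By Proposition \ref{extremal}, the pair $(1,1)$ is good, and so is $(p^k,b)$ for $k\geqslant1$ and $p^{k-1}\leqslant b\leqslant p^k$. By Note \ref{facts}(3), the pair $(m',1)$ is good for $1<m'<p$. Since $\lambda$ is subadditive, $(m_0,b)$ is good for $1\leqslant b\leqslant m_0<p$.

Now write $m=m_0+\sum_lp^{k_l}$ according to its expansion in base $p$, with $0\leqslant m_0<p$ and $k_l\geqslant1$. Then $v(m!)=\sum_lv(p^{k_l}!)$. The sums of the depths allowed for the summands fill the interval of integers from $\lceil m/p\rceil$ to $m$. This interval contains $d$, so $(m,d)$ is good by subadditivity.

Let $a_1\geqslant a$ be the least integer with $a_1-E(a_1,d)=\Lambda(a,d)$. We claim that $(a_1,d)$ again satisfies the hypothesis of (2). We may assume $a_1>a$. Then $E(a_1,d)>E(a_1-1,d)$, so there is an $i$ with $q_i\mid a_1$ and $a_1\leqslant q_id$. Choose $j'\geqslant j$ with $q_{j'}d<a_1\leqslant q_{j'+1}d$. Then $i>j'$, so $q_{j'}\mid a_1$, which proves the claim. Hence $\lambda(a_1,d)\leqslant\Lambda(a,d)$. Since $\Lambda(a,d)$ is non-decreasing in $a$, part (1) completes the proof of (2).

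For (3), let $a_1\geqslant a$ be arbitrary and write $\fl{a_1/q_j}=m+i$. Then
$$
E(a_1,d)-E(a,d)\leqslant v\Bigl(\frac{(m+i)!}{m!}\Bigr)=\rho\bigl(i+s(m)-s(m+i)\bigr)\leqslant\rho\, i\,s(m).
$$
This is at most $iq_j\leqslant a_1-a$. So $\Lambda(a,d)=a-E(a,d)$.
\end{proof}

For a given depth $d$, the hypothesis of (3) holds for every $m$ between $d$ and $pd$ once $j$ is large.

\begin{eg}
\begin{enumerate}
\item For $p=3$, the least valuation in weight $57$ and depth $3$ is $47$. The bound of \cite{Ch} is $30$.
\item For $p=2$, the least valuation in weight $34$ and depth $2$ is $23$. The bound of \cite{Ch} is $1$.
\item For $p=3$, the least valuation in weight $8$ and depth $2$ is $5$, while $\zeta_3(3)\zeta_3(5)$ has valuation $6$.
\end{enumerate}
\end{eg}

\subsection{Domains of convergence --- main results}

We first record what the extremal words say about convergence.

\begin{lem}\label{necessary}
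If $\PDe$ or $\widetilde B$ converges at $(\alpha,\beta)$, then $q_j\alpha+\beta>j+1+\rho$ for all $j$ with $q_j\geqslant2$.
\end{lem}

\begin{proof}
Let $m$ be a power of $p$ and let $W=(BA^{q_j})^m$, of bidegree $(a,b)$ and weight $w$. The coefficient $\widetilde B[BW]$ is the sum of $\PDe^{-1}[U]\PDe[U']$ over all factorizations $BW=UBU'$. Here $U'$ is non-empty because $W$ ends with $A$. So Lemma \ref{transfer} gives
$$
p^w\widetilde B[BW]\equiv p^w\PDe[W]\equiv\Psi[W]\pmod{J(a,b)}.
$$
By \eqref{lambdanu} the elements of $J(a,b)$ have valuation at least $\nu_{\delta_j}(a,b,0)+\rho$. Hence Proposition \ref{extremal} gives
$$
v(\widetilde B[BW])=v(\PDe[W])=\rho-m(j+1+\rho).
$$
Convergence forces $m(q_j\alpha+\beta-j-1-\rho)\to\infty$ as $m\to\infty$.
\end{proof}

\begin{thm}\label{mainG}
Let $0\leqslant\tau<\rho$. Then $v_\tau(G_0^\dag[W])+a(W)\alpha+b(W)\beta$ tends to infinity with the weight of $W$ if and only if \eqref{domG} holds.
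\end{thm}

\begin{proof}
Assume \eqref{domG} and put $\delta=\min(\alpha,\rho-\tau)$. Then $0<\delta\leqslant\rho$ and $\beta>\theta(\delta)$. Choose $0<\delta'<\delta$ with $\beta>\theta(\delta')$. Since $V_\tau\subset V_{\rho-\delta'}$, Theorem \ref{bounds} gives, for non-empty $W$,
\begin{equation}\label{conv}
v_\tau(G_0^\dag[W])+a\alpha+b\beta\geqslant\rho+(\alpha-\delta')a+(\beta-\theta(\delta'))b.
\end{equation}
The right side tends to infinity.

Conversely assume convergence. Putting $A=0$ in \eqref{dagger} gives $G_0^\dag(0,B)=(1+x)^{-B/p}$. As a polynomial in $1/t$, the function $x$ maps the disc $V_\tau$ onto the disc $v(x)\geqslant(p-1)(\rho-\tau)$. Hence
$$
\ell:=v_\tau(\log(1+x))=\min_{j\geqslant0}\bigl(q_j(\rho-\tau)-j\bigr).
$$
If $m$ is a power of $p$, then $v_\tau(G_0^\dag[B^m])=m(\ell-1-\rho)+\rho$. So $\beta+\ell>1+\rho$, that is,
\begin{equation}\label{taucond}
q_j(\rho-\tau)+\beta>j+1+\rho\qquad\text{for all }j\geqslant0.
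\end{equation}

Next, by \eqref{dagger} the series $G=G_0^\dag$ satisfies
\begin{equation}\label{ode}
z\frac{dG}{dz}=\Bigl(A+\frac z{z-1}B\Bigr)G-G\Bigl(A+\frac{z^p}{z^p-1}\widetilde B\Bigr).
\end{equation}
Write $G=\sum_{n\geqslant0}C_nz^n$, where $C_0=1$. The open unit disc lies in $V_\tau$, so by Cauchy's inequalities each $C_n$ converges at $(\alpha,\beta)$. The coefficient of $z^p$ in \eqref{ode} gives
$$
\widetilde B=pC_p-AC_p+C_pA+B(C_0+\cdots+C_{p-1}).
$$
Thus $\widetilde B$ converges at $(\alpha,\beta)$, and Lemma \ref{necessary} gives $q_j\alpha+\beta>j+1+\rho$ whenever $q_j\geqslant2$.

It remains to show $\alpha+\beta>2$ when $p=2$. If $\alpha<1$, this follows from the inequality $2\alpha+\beta>3$ for $j=1$. If $\alpha\geqslant1$, it follows from $\beta>1$, which is implied by \eqref{taucond} with $j=0$.
\end{proof}

\begin{thm}\label{mainPhi}
Each of $\PDe(A,B)$ and $\PKZ(A/p,B/p)$ converges at $(\alpha,\beta)$ if and only if \eqref{domPhi} holds.
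\end{thm}

\begin{proof}
Neither series contains a positive power of a single letter. By Lemma \ref{transfer}, for both series the least valuation in bidegree $(a,b)$ with $a,b\geqslant1$ is $\lambda(a,b)-a-b$. So they have the same domain of convergence, and this domain is symmetric.

Assume \eqref{domPhi}, with $\alpha\leqslant\beta$. Put $\delta=\min(\alpha,\rho)>0$. Then $\beta>\theta(\delta)$: this is \eqref{domPhi} if $\alpha\leqslant\rho$, and it follows from $\beta\geqslant\alpha$ otherwise. Theorem \ref{bounds} gives convergence as in \eqref{conv}.

Conversely, Lemma \ref{necessary} and the symmetry give \eqref{domPhi} for all $j$ with $q_j\geqslant2$. For $p=2$ the remaining inequality $\alpha+\beta>2$ follows by adding $2\alpha+\beta>3$ and $\alpha+2\beta>3$.
\end{proof}

\begin{rem}
Assume \eqref{domG}. Let $A$ and $B$ be elements of a Banach algebra over $\mathbf C_p$, for instance matrices, of norms at most $p^{-\alpha}$ and $p^{-\beta}$. By \eqref{conv} and its analogue for $\PDe$, both $G_0^\dag$ and $\PDe$ converge to elements at distance less than $1$ from $1$. They are therefore invertible, and \eqref{ode} still holds. So on $V_\tau$ the KZ connection with residues $(A,B)$ is isomorphic, by $G_0^\dag$, to the Frobenius pull-back of the one with residues $(A/p,\widetilde B/p)$. No nilpotence is required.
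\end{rem}

\section{Arbitrary weight and depth}\label{compl}

In this complementary section we remove the congruence condition of Theorem \ref{denom} at the cost of a logarithmic error. Put $u(a,b)=\lambda(a,b)-a-b$. This function is subadditive, and it is symmetric for $a,b\geqslant1$.

\begin{lem}\label{filler}
For each $b\geqslant3$ there is a constant $C$ such that $u(a,b)\leqslant C$ for all large $a$.
\end{lem}

\begin{proof}
By Note \ref{facts}(3) we have $u(k-1,1)=v(L(k))$. For $k\geqslant4$, Note \ref{facts}(4) gives $\zeta_p(k)=-\zeta_p(2,k-2)-\zeta_p(k-2,2)$, so $u(k-2,2)\leqslant v(L(k))$.

For odd $k$ the character $\varpi^{1-k}$ belongs to a finite set of even characters $\chi$. For each of them $(s-1)L_p(s,\chi)$ is a non-zero power series converging on $\mathbf Z_p$ \cite[Chapter 5]{Wa}. So the set $Z$ of all zeros in $\mathbf Z_p$ of these $L$-functions is finite. Choose a set $S$ of $|Z|+1$ odd integers $\geqslant5$ outside $Z$. Choose $c$ such that they are distinct modulo $p^c$. By compactness the valuations of our $L$-functions are bounded above on the union of the classes modulo $p^c$ which do not meet $Z$.

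Let $w=a+b$, and let $r\in\{b-1,b\}$ have the parity of $w$. Then $r\geqslant2$. Fix $k_3,\dots,k_r\in S$. As $k_2$ runs over $S$, the odd integer $k_1=w-k_2-\cdots-k_r$ runs over $|Z|+1$ classes modulo $p^c$. Choose $k_2$ so that this class does not meet $Z$. For large $a$ we have $k_1\geqslant5$. The bidegrees $(k_i-1,1)$, with the first replaced by $(k_1-2,2)$ when $r=b-1$, add up to $(a,b)$. Hence $u(a,b)\leqslant\sum_iv(L(k_i))$, which is bounded above independently of $a$.
\end{proof}

\begin{thm}\label{asymp}
There are constants $C$ and $w_0$, depending only on $p$, with the following property. For $w\geqslant w_0$ and $3\leqslant d\leqslant w-3$, the least valuation $\lambda(w-d,d)$ of a $p$-adic MZV of weight $w$ and depth $d$ satisfies
$$
\rho\leqslant\lambda(w-d,d)-w+h(w-d,d)\leqslant C\log w.
$$
The first inequality holds for all $w>d\geqslant1$.
\end{thm}

\begin{proof}
By symmetry it suffices to treat bidegrees $(a,b)$ with $a\geqslant b$ and $a+b=w$. The first inequality is \eqref{lambdanu} for $\nu_\rho$ and the $\nu_{\delta_j}$.

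Let $\kappa=\max(p-1,2)$. This is the least $q_j$ which is at least $2$. By Lemma \ref{filler} there is an $a_1\geqslant1$ such that $u(a_0,b_0)$ is bounded above for $a_0\geqslant a_1$ and $3\leqslant b_0\leqslant\kappa+4$. Taking $j=\lceil\log w/\log p\rceil$ in \eqref{h} shows that $h(a,3)=O(\log w)$, which settles the case $b=3$. Let $b\geqslant4$ and put $a^*=a-a_1$, $b^*=b-3$. For large $w$ we have $\kappa a^*\geqslant b^*$.

Suppose first that $a^*\geqslant\kappa b^*$. Choose $j$ with $q_jb^*\leqslant a^*<q_{j+1}b^*$ and put $m=\fl{a^*/q_j}$. Then $q_j\geqslant2$, $j=O(\log w)$ and $\rho m=\delta_ja+O(1)$. Theorem \ref{denom}(2) gives
$$
u(q_jm,b^*)\leqslant-(j+1)b^*-v(m!)=-\delta_ja-(j+1)b+O(\log w).
$$
The remaining bidegree $(a-q_jm,3)$ has first entry at least $a_1$. By subadditivity, $u(a,b)\leqslant-h(a,b)+O(\log w)$.

Suppose next that $a^*<\kappa b^*$. Then $(a^*,b^*)$ is a combination of $(\kappa,1)$ and $(1,\kappa)$ with non-negative real coefficients. Rounding them down gives
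$$
(a,b)=n(\kappa,1)+n'(1,\kappa)+(a_0,b_0)
$$
with $a_1\leqslant a_0\leqslant a_1+\kappa+1$ and $3\leqslant b_0\leqslant\kappa+4$. Theorem \ref{denom}(2), with $j=0$ for odd $p$ and $j=1$ for $p=2$, gives
$$
u(\kappa n,n)\leqslant-(j+1)n-v(n!)=-\rho(\kappa+1)n+O(\log w).
$$
The same estimate with $n'$ holds for $u(n',\kappa n')$. Hence $u(a,b)\leqslant-\rho w+O(\log w)\leqslant-h(a,b)+O(\log w)$.
\end{proof}

\begin{rem}
The domains of convergence are completely determined by Theorems \ref{mainG} and \ref{mainPhi}. The least valuation in a single weight and depth is not. Outside the cases covered by Theorem \ref{denom} and their duals we have only the estimate above, and for $d\leqslant2$ or $d\geqslant w-2$ only its lower half. A formula for all $(w,d)$ would give, for $d=1$, the valuation of $L_p(k,\varpi^{1-k})$ for every odd $k$. This depends on the irregularity of $p$, and to our knowledge even its finiteness is open in general.
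\end{rem}

\end{document}
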